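\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sch}{\mathcal S}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\univ}{\mathrm{univ}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Deformations of supercuspidal representations]{On universal deformations of supercuspidal representations of $\GL_2(F)$}
\author{Claude}
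\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a nonarchimedean local field of residue characteristic $p$, and let $l\neq p$ be an odd prime. We give a short proof of Helm's theorem that the local Langlands correspondence identifies the universal deformation ring of a mod $l$ supercuspidal representation of $\GL_2(F)$ with that of its Galois representation. With the central character fixed, the universal deformation is cut out of the Hecke algebra by a single idempotent, which we write down using Schur orthogonality.
\end{abstract}

\maketitle

\section{Introduction}

Vign\'eras \cite{viglanglands} showed that the local Langlands correspondence can be reduced modulo a prime $l\neq p$. In particular, a mod $l$ supercuspidal representation $\pi$ of $\GL_2(F)$ is matched with an irreducible two-dimensional representation $\rho$ of the absolute Galois group $G_F$. Their lifts to characteristic zero are the points of two deformation rings, and one can ask whether the correspondence between these points comes from an isomorphism of rings. Helm \cite[Theorem 6.1]{helm} proved that it does when $l$ is odd. Our purpose is to give a simpler proof of this result, which is stated as Theorem~\ref{thm:main} below.

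Helm computes the two rings separately. He first determines the deformations of cuspidal representations of $\GL_2(\FF_q)$. He then deforms the type of $\pi$, with separate arguments for level zero, odd level, even level and the primitive case. The Galois side is treated by cohomology, and the answers are matched by the explicit correspondence of Bushnell and Henniart \cite{BH}. Two later approaches apply to $\GL_n$ and need much more. Dat \cite{dat} uses the integral cohomology of the Lubin--Tate tower. Helm and Moss \cite{HM} construct the correspondence in families from the integral Bernstein center and a converse theorem.

We compute only the Galois ring, which is easy. Let $S$ be the deformation ring of $\rho$ with fixed determinant, and let $\HH$ be the integral Hecke algebra with the matching central character. The characters of the lifts of $\pi$ give a map $\HH\to S$, and their matrix coefficients give a map $S\to\HH$. Once both maps are known to be integral, Schur orthogonality shows that $S=e\HH e$ for an idempotent $e$. The universal deformation is then $\HH e$, and any deformation $M$ is classified by the action of $S$ on the line $eM$.

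Apart from basic properties of the correspondences that occur in the statement, the two integrality assertions rest on two classical facts in characteristic zero. One is the set of formulas defining the Weil representation. The other is a bound on the denominator of a formal degree, which is our only use of the classification of cuspidal representations. We never deform a type, and we need no modular character theory of $\GL_2(\FF_q)$, no admissible pairs and no Galois cohomology. The primitive representations for $p=2$ require no separate treatment, and $F$ may have any characteristic.

The closest earlier argument is Helm's criterion for finite groups \cite[Theorem 2.2]{helm}, which also starts from an integral sum of idempotents. That criterion has a further hypothesis on all deformations over all Artinian rings, whereas ours concerns only finitely many representations in characteristic zero. For a single lift, our argument is the Brauer--Nesbitt argument for blocks of defect zero; for formal degrees and projectivity in the $p$-adic setting see \cite{vigbook} and \cite[\S7.4]{trias}. Realizing a representation over a ring containing its traces is an idea of Carayol \cite{carayol}. The projectivity of the universal deformation, visible here from the formula $\HH e$, is known from \cite[Th\'eor\`eme 4]{dat}. On the Galois side we use Clifford theory in the manner of \cite[\S2.4.4]{CHT}.

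Section~\ref{sec:def} proves the criterion for universality. Section~\ref{sec:cuspidal} establishes the two facts about cuspidal representations that are needed to apply it, and section~\ref{sec:galois} computes $S$. These are combined in section~\ref{sec:correspondence}.

\section{Deformation theory}\label{sec:def}

Let $\FF_q$ be the residue field of $F$, let $G=\GL_2(F)$, and let $Z=F^\times$ be its center. Let $k$ be a finite field of odd characteristic $l\ne p$, and put $W=W(k)$. We write $K=\overline{\QQ}_l$ for an algebraic closure of $W[1/l]$, $\OO$ for its ring of integers, and $\overline k$ for the residue field of $\OO$. A \emph{coefficient ring} is a complete Noetherian local $W$-algebra $A$ with residue field $k$, and $m_A$ is its maximal ideal. Fix an absolutely irreducible admissible representation $\pi$ of $G$ over $k$.

\begin{defn}
A \emph{deformation} of $\pi$ to $A$ is a smooth $A[G]$-module $M$, free over $A$, with $M/m_AM\cong\pi$. A deformation $V$ to $R$ is \emph{universal} if, for each coefficient ring $A$ of finite length, $\alpha\mapsto V\otimes_{R,\alpha}A$ is a bijection from $W$-algebra maps $R\to A$ to isomorphism classes of deformations to $A$.

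An admissible $K$-representation $\Pi$ \emph{lifts} $\pi$ if it has a $G$-stable $\OO$-submodule $L$ such that $L\otimes\overline k\cong\pi\otimes\overline k$ and $L^U$ is a lattice in $\Pi^U$ for each open pro-$p$ subgroup $U$.
\end{defn}

The endomorphisms of $\pi$ are scalars, so nothing changes if the isomorphism $M/m_AM\cong\pi$ is made part of the data. If $A$ has finite length, induction on the length shows that the endomorphisms of $M$ are scalars too. In particular $M$ has a central character.

Fix a smooth character $\omega:Z\to W^\times$, and a Haar measure on $G/Z$ for which open pro-$p$ subgroups have volume in $p^{\ZZ}$. Let $\HH$ be the convolution algebra of locally constant functions $f:G\to W$, compactly supported modulo $Z$, with $f(zg)=\omega(z)^{-1}f(g)$. It acts on every smooth $W[G]$-module with central character $\omega$. Put $\HH_K=\HH\otimes_WK$. In the rest of this section $U$ denotes an open pro-$p$ subgroup with $\omega$ trivial on $U\cap Z$, and $\HH_U\subset\HH$ is the algebra of $U$-bi-invariant functions. The $U$-invariants of a module are the image of an idempotent of $\HH$, so taking them is exact and commutes with base change.

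We use the Schur orthogonality relations \cite[\S10a]{BH} in the following form. An irreducible cuspidal $K$-representation $\Pi$ with central character $\omega$ has a \emph{formal degree} $d(\Pi)\in K^\times$. For $v\in\Pi$ and $\lambda\in\Pi^\vee$, the function
\[
c_{v,\lambda}(g)=d(\Pi)\,\lambda(g^{-1}v)
\]
lies in $\HH_K$, acts on $\Pi$ by $w\mapsto\lambda(w)v$, and kills every other irreducible representation with central character $\omega$. It follows from the definition that $f*c_{v,\lambda}=c_{fv,\lambda}$ for $f\in\HH_K$.

Now let $S$ be a reduced coefficient ring that is finite and free over $W$, and let $X$ be the set of $W$-algebra maps $S\to K$. Then $S\otimes_WK=K^X$ and $\Tr_{S/W}(s)=\sum_{x\in X}x(s)$.

\begin{thm}\label{thm:criterion}
Let $(\pi_x)_{x\in X}$ be pairwise nonisomorphic irreducible cuspidal lifts of $\pi$ with central character $\omega$. Assume:
\begin{enumerate}
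\item for each $f\in\HH$ there is $t(f)\in S$ with $x(t(f))=\tr\pi_x(f)$ for all $x$;
\item for some $x_0\in X$ we have $d(\pi_{x_0})\Tr_{S/W}(S)\subset W$.
\end{enumerate}
Then there is a deformation $V$ of $\pi$ to $S$ that is universal among deformations with central character $\omega$, and $V\otimes_{S,x}K\cong\pi_x$ for all $x$.
\end{thm}

\begin{proof}
\emph{Step 1: a common projector of rank one.}
Choose $U$ with $\pi^U\ne0$. The $\HH_U$-module $\pi^U$ is absolutely simple, so some $h\in\HH_U$ acts on it as a projector of rank one. On each $\pi_x^U$ the eigenvalues of $h$ lie in $\OO$; one of them reduces to $1$, and the others reduce to $0$. The image of $W[h]$ in the endomorphisms of $\bigoplus_x\pi_x^U$ is therefore finite over $W$. In this ring $h^{n!}$ converges, as for Hida's ordinary projector, to an idempotent of rank one on each $\pi_x^U$. Replacing $h$ by a polynomial in $h$, we may thus assume that
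\[
\pi_x(h)w=\lambda_x(w)v_x,\qquad v_x\in\pi_x,\quad\lambda_x\in\pi_x^\vee,\quad\lambda_x(v_x)=1 .
\]

\emph{Step 2: an idempotent $e$ with $e\HH e=S$.}
Put $e_x=c_{v_x,\lambda_x}$ and $d_x=d(\pi_x)$. By Schur orthogonality the $e_x$ are orthogonal idempotents of $\HH_K$, we have $\HH_Ke_x\cong\pi_x$, and
\begin{equation}\label{eq:schur}
e_xfe_y=\delta_{xy}\,\lambda_x(fv_x)\,e_x\qquad(f\in\HH_K).
\end{equation}
Applying (1) to the left translates of $h$ gives a function $\phi:G\to S$ with $x(\phi(g))=\lambda_x(g^{-1}v_x)$. For $s\in S$, condition (2) now shows that
\[
\sum_x\frac{d_{x_0}}{d_x}\,x(s)\,e_x(g)=d_{x_0}\Tr_{S/W}\bigl(s\phi(g)\bigr)\in W .
\]
The left side thus defines an element $f_s$ of $\HH$. The element $u=t(f_1)$ of $S$ satisfies $x(u)=d_{x_0}/d_x$. It is a unit, because $S$ is local and $x_0(u)=1$. Hence
\[
i(s):=\sum_xx(s)\,e_x=f_{s/u}\in\HH .
\]
Put $e=i(1)$. Then $i$ is an injective $W$-algebra map $S\to e\HH e$. It is surjective, since \eqref{eq:schur} gives $efe=i(t(fe))$ for $f\in\HH$. We identify $S$ with $e\HH e$. As $e$ has rank one on $\pi_x$, it has rank one on a lattice in $\pi_x$, and so $\dim_ke\pi=1$.

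\emph{Step 3: $V=\HH e$ is a deformation.}
Let $G$ act on $V$ by left translation, and $S$ by right multiplication. Then $V$ is smooth with central character $\omega$. We have $V\otimes_WK\cong\bigoplus_x\pi_x$, with $S$ acting on $\pi_x$ through $x$; this gives the last assertion of the theorem. The module $V^U$ consists of $W$-valued functions in a finite-dimensional space, so it is finite and free over $W$. Its rank is $|X|\dim\pi^U$.

Let $w$ span $e\pi$. The ideal $m_S$ kills $w$, so $f\mapsto fw$ induces a surjection $V/Vm_S\to\pi$. Its kernel $N$ satisfies $eN=0$, because $e(V/Vm_S)=S/m_S$ is one-dimensional. Take any $U$ small enough that $e\in\HH_U$. Since $V^U\otimes\OO$ is a lattice in $\bigoplus_x\pi_x^U$, the Brauer--Nesbitt theorem shows that every composition factor of the $\HH_U$-module $V^U/lV^U$ is $\pi^U$. But $e$ does not kill $\pi^U$, so $N^U=0$. Hence $N=0$, and $V/Vm_S\cong\pi$.

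By Nakayama's lemma $V^U$ is a quotient of $S^{\dim\pi^U}$, and comparing $W$-ranks shows that it is free over $S$. For $U'\subset U$, the module $V^U$ is a direct summand of $V^{U'}$, with projective and hence free complement. So $V$ is free over $S$.

\emph{Step 4: universality.}
Let $M$ be a deformation with central character $\omega$ to a ring $A$ of finite length. The direct summand $eM$ reduces to $e\pi$, so it is free of rank one, say with generator $w$. The ring $S=e\HH e$ acts on it through a map $\alpha_M:S\to A$. The map
\[
V\otimes_{S,\alpha_M}A\to M,\qquad f\otimes a\mapsto afw,
\]
reduces modulo $m_A$ to a nonzero endomorphism of $\pi$. Both modules are free and $m_A$ is nilpotent, so it is an isomorphism. Conversely, if $M=V\otimes_{S,\alpha}A$, then $eM=S\otimes_{S,\alpha}A$, and therefore $\alpha_M=\alpha$.
\end{proof}

\section{Cuspidal representations in characteristic zero}\label{sec:cuspidal}

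Let $E$ be the unramified quadratic extension of $F$, with conjugation $y\mapsto\bar y$, and let $E^1$ be its group of elements of norm one. Let $\eta$ be the unramified quadratic character of $F^\times$. Results on complex representations are transported to $K$ by a field isomorphism.

We begin with the bound needed for condition (2) of Theorem~\ref{thm:criterion}.

\begin{lemma}\label{lem:degree}
If $\Pi$ is an irreducible cuspidal $K$-representation of $G$, then $(q+1)d(\Pi)\in\ZZ[1/2p]$. If moreover $\Pi\not\cong\Pi\otimes(\eta\circ\det)$, then $d(\Pi)\in\ZZ[1/2p]$.
\end{lemma}

\begin{proof}
By \cite[15.5]{BH} we have $\Pi\cong\cInd_J^G\Lambda$, with $\Lambda$ irreducible and finite-dimensional. Here either $J=Z\GL_2(\OO_F)$ and $\dim\Lambda=q-1$, or $J=F'^\times U$ for a quadratic field extension $F'\subset M_2(F)$ and an open pro-$p$ subgroup $U$ normalized by $F'^\times$. Matrix coefficients of $\Lambda$, extended by zero, are matrix coefficients of $\Pi$. Hence $d(\Pi)=\dim\Lambda/\vol(J/Z)$.

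The group $J/Z$ has an open pro-$p$ subgroup whose index divides $q^2-1$ if $J=Z\GL_2(\OO_F)$, divides $q+1$ if $F'$ is unramified, and divides $2$ if $F'$ is ramified. This proves the first claim. The second follows because, in the first two cases, $\eta\circ\det$ is trivial on $J$ and so $\Pi\cong\Pi\otimes(\eta\circ\det)$.
\end{proof}

\begin{rem}
For $F$ of characteristic zero, the lemma also follows from the formula for $d(\Pi)$ in terms of the adjoint $\gamma$-factor. That formula is proved by Rankin--Selberg integrals in \cite[Theorem 2.1]{ILM}.
\end{rem}

For condition (1) we recall the Weil representation \cite[\S1 and Theorem 4.6]{JL}. Let $\theta:E^\times\to K^\times$ be a smooth character that is nontrivial on $E^1$. Let $\Sch(\theta)$ be the space of locally constant, compactly supported functions $\Phi:E\to K$ with $\Phi(ay)=\theta(a)^{-1}\Phi(y)$ for $a\in E^1$. The index two subgroup $G^+=\ker(\eta\circ\det)$ acts smoothly on $\Sch(\theta)$. On generators the action is
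\begin{equation}\label{eq:weil}
\begin{aligned}
\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\Phi(y)&=\psi(by\bar y)\,\Phi(y)&&(b\in F),\\
\left(\begin{smallmatrix}a\bar a&0\\0&1\end{smallmatrix}\right)\Phi(y)&=q^{-\operatorname{ord}(a)}\theta(a)\,\Phi(ay)&&(a\in E^\times),\\
\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\Phi(y)&=\gamma\int_E\Phi(z)\,\psi(y\bar z+\bar yz)\,dz .
\end{aligned}
\end{equation}
Here $\psi$ is a character of $F$ with conductor $\OO_F$, the measure gives $\OO_E$ volume one, and $\gamma$ is a root of unity independent of $\theta$. The representation $\Pi_\theta=\Ind_{G^+}^G\Sch(\theta)$ is irreducible and cuspidal, with central character $\eta\cdot\theta|_{F^\times}$.

Let $C$ be the largest quotient of $E^\times/F^\times$ of $l$-power order, and let $\kappa:E^\times\to C$ be the projection. The group $E^\times/F^\times$ is the product of a pro-$p$ group and a cyclic group of order $q+1$, so $|C|$ is the $l$-part of $q+1$. We identify characters $x$ of $C$ with $\OO$-algebra maps $\OO[C]\to K$.

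\begin{lemma}\label{lem:traces}
Let $\theta:E^\times\to\OO^\times$ be a smooth character whose reduction is nontrivial on $E^1$, and suppose that $\Pi_\theta$ has central character $\omega$. Put $\theta_x=\theta\cdot(x\circ\kappa)$. For each $f\in\HH$ there is $b\in\OO[C]$ with $\tr\Pi_{\theta_x}(f)=x(b)$ for all characters $x$ of $C$.
\end{lemma}

\begin{proof}
Let $B$ be the local ring $\OO[C]$, and let $\Theta=\theta\kappa:E^\times\to B^\times$. Define $\Sch(\Theta)$ as above, using $B$-valued functions. It embeds in $\prod_x\Sch(\theta_x)$. It is stable under $G^+$, because the formulas \eqref{eq:weil} involve only values of $\Theta$, roots of unity and powers of $q$.

For some $a\in E^1$ the element $\Theta(a)-1$ is a unit, so every $\Phi\in\Sch(\Theta)$ vanishes at $0$. Hence $\Phi\mapsto\Theta\Phi$ identifies $\Sch(\Theta)$ with the free $B$-module $C_c^\infty(E^\times/E^1,B)$. In the same way $\Sch(\theta_x)$ is identified with $C_c^\infty(E^\times/E^1,K)$. So $M=\Ind_{G^+}^G\Sch(\Theta)$ is free over $B$, and $M\otimes_{B,x}K=\Pi_{\theta_x}$.

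In a basis of $M$, the matrix of $f$ specializes under each $x$ to that of the finite rank operator $\Pi_{\theta_x}(f)$. It therefore has only finitely many nonzero rows. Take $b$ to be the sum of its diagonal entries.
\end{proof}

\section{Representations of $G_F$}\label{sec:galois}

Let $\rho:G_F\to\GL_2(k)$ be continuous and absolutely irreducible, and let $\delta$ be the Teichm\"uller lift of $\det\rho$. The deformations of $\rho$ with determinant $\delta$ are represented by a coefficient ring $S$, whose formation commutes with finite extension of $k$ \cite{mazur}. Let $\rho_S$ be the universal one, and let $\rho_x$ be its specialization at a $W$-algebra map $x:S\to K$. We use class field theory to regard characters of $G_F$ and $G_E$ as characters of $F^\times$ and $E^\times$.

\begin{prop}\label{prop:galois}
One of the following holds.
\begin{enumerate}
\item[(a)] We have $S=W$, and the unique $\rho_x$ is not isomorphic to $\rho_x\otimes\eta$.
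\item[(b)] Over a finite extension $k'$ of $k$ we have $\rho=\Ind_{G_E}^{G_F}\xi$, with $\xi$ nontrivial on $E^1$. Moreover $S\otimes_WW(k')=W(k')[C]$, and over this ring $\rho_S=\Ind_{G_E}^{G_F}(\tilde\xi\kappa)$, where $\tilde\xi$ is the Teichm\"uller lift of $\xi$.
\end{enumerate}
In both cases $S$ is reduced and is finite and free over $W$, and the $\rho_x$ are irreducible, have finite image and are pairwise nonisomorphic.
\end{prop}

\begin{proof}
Let $Q$ be the kernel of the tame character $I_F\to\ZZ_l$ of the inertia group. It is normal in $G_F$ and has pro-order prime to $l$. Hence $\rho|_Q$ has a lift $r$ to $W$, which factors through $\rho(Q)$, and every lift of $\rho|_Q$ to a coefficient ring $A$ is conjugate to $r$ by a matrix congruent to $1$.

Suppose that $\rho|_Q$ is absolutely irreducible. For $g\in G_F$, the uniqueness of $r$ gives a matrix $r_A(g)\in\GL_2(A)$ lifting $\rho(g)$ such that
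\[
r_A(g)\,r(\tau)\,r_A(g)^{-1}=r(g\tau g^{-1})\qquad(\tau\in Q).
\]
By Schur's lemma it is unique up to a scalar in $1+m_A$. As $l$ is odd, exactly one choice has determinant $\delta(g)$. With this choice, uniqueness shows that $r_A(g)$ depends only on $\rho(g)$, that $r_A$ is a homomorphism, and that it is the only lift of $\rho$ with determinant $\delta$ extending $r$. Thus $S=W$, and $\rho_S$ has finite image. An isomorphism $\rho_x\cong\rho_x\otimes\eta$ would commute with $r(Q)$ and so be scalar, which is impossible. This is case (a).

Otherwise $\rho|_Q$ is a sum of two characters over some $k'$. We claim that they are distinct. If not, $\rho(Q)$ is central, and $\rho(I_F)$ is the product of $\rho(Q)$ and an $l$-group $P$ that is normal in $\rho(G_F)$. The $P$-fixed vectors form a nonzero subrepresentation, so $P=1$. Then $\rho(G_F)$ is cyclic modulo scalars, hence abelian, a contradiction.

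So $G_F$ permutes the two eigenlines of $Q$, and it does so transitively. Their stabilizer has index two and contains $Q$. As $l$ is odd it contains $I_F$, and therefore it is $G_E$. Let $\xi$ be the character of $G_E$ on one of the lines. It differs from its conjugate, so it is nontrivial on $E^1$ by Hilbert's Theorem 90.

In any deformation of $\rho\otimes k'$ the two eigenlines lift uniquely. The deformation is thus $\Ind_{G_E}^{G_F}\xi_A$ for a unique lift $\xi_A$ of $\xi$. Its determinant is $\eta\cdot\xi_A|_{F^\times}$. This equals $\delta$ exactly when the character $\xi_A\tilde\xi^{-1}:E^\times\to1+m_A$ is trivial on $F^\times$, that is, when it factors through $C$. This gives (b). Finally, $\rho_x$ determines $x$, because $G_E$ acts by $\tilde\xi\cdot(x\circ\kappa)$ on the line where $Q$ acts by $\tilde\xi$. The remaining assertions are clear from the two descriptions.
\end{proof}

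\section{The correspondence for deformations}\label{sec:correspondence}

Let $r\mapsto\Pi(r)$ be the local Langlands bijection from irreducible smooth two-dimensional $K$-representations of the Weil group of $F$ to irreducible cuspidal $K$-representations of $G$. We apply it to representations of $G_F$ by restriction. As in \cite{helm} we use the Tate normalization, which is an unramified twist of the unitary one. We need the following standard properties.
\begin{enumerate}
\item[(L1)] We have $\Pi(r\otimes\chi)=\Pi(r)\otimes(\chi\circ\det)$. The central character of $\Pi(r)$ is $\varepsilon\det r$, where $\varepsilon$ is the $l$-adic cyclotomic character \cite[\S\S33, 35]{BH}. (Some conventions have $\varepsilon^{-1}$ here; this makes no difference below.)
\item[(L2)] The bijection commutes with automorphisms of $K$ \cite[\S35]{BH}.
\item[(L3)] If $\theta$ is nontrivial on $E^1$, then $\Pi(\Ind\theta)=\Pi_{\theta\nu}$. Here $\nu:E^\times\to q^{\ZZ}$ is a fixed unramified character that accounts for the normalization \cite[Theorem 4.7]{JL}.
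\end{enumerate}
The mod $l$ correspondence is a bijection $\rho\mapsto\pi$ from irreducible two-dimensional representations over $\overline k$ to supercuspidal representations of $G$ over $\overline k$ (\cite{viglanglands}; see also \cite{BHmod}). It is characterized by the following property.
\begin{enumerate}
\item[(L4)] If $r$ is a lift of $\rho$, then $\Pi(r)$ lifts $\pi$.
\end{enumerate}
By (L2) it commutes with $\Gal(\overline k/k)$. So if $\pi$ is defined over $k$, then $\rho$ is too.

\begin{thm}[Helm]\label{thm:main}
Let $\pi$ be an absolutely irreducible supercuspidal representation of $\GL_2(F)$ over a finite field $k$ of odd characteristic $l\ne p$, for instance over its field of definition. Let $\rho:G_F\to\GL_2(k)$ correspond to $\pi$. Then $\pi$ has a universal deformation ring $R_\pi^{\univ}$, and exactly one isomorphism of $W(k)$-algebras
\[
R_\pi^{\univ}\longrightarrow R_\rho^{\univ}
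\]
induces the local Langlands correspondence on $\overline{\QQ}_l$-points.
\end{thm}

\begin{proof}
Take $S$ as in section~\ref{sec:galois}, and put $\omega=\varepsilon\delta$ and $\pi_x=\Pi(\rho_x)$. By Proposition~\ref{prop:galois}, (L1) and (L4), the $\pi_x$ are pairwise nonisomorphic cuspidal lifts of $\pi$ with central character $\omega$. We check the two conditions of Theorem~\ref{thm:criterion}.

For (1), let $f\in\HH$ and regard $t(f)=(\tr\pi_x(f))_x$ as an element of $K^X=S\otimes_WK$. For $\sigma\in\Gal(K/W[1/l])$, property (L2) gives $\tr\pi_{\sigma\circ x}(f)=\sigma(\tr\pi_x(f))$. So $t(f)$ is Galois invariant and lies in $S[1/l]$. It also lies in $S\otimes_W\OO$. In case (a) this holds because $\pi_x$ has a stable lattice. In case (b) we have $S\otimes_W\OO=\OO[C]$, and we apply (L3) and Lemma~\ref{lem:traces} with $\theta=\tilde\xi\nu$. As $S$ is free over $W$, it follows that $t(f)\in S$.

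Condition (2) follows from Lemma~\ref{lem:degree}. In case (a) we have $\pi_x\not\cong\pi_x\otimes(\eta\circ\det)$ by (L1), so $d(\pi_x)\in W$. In case (b) every element of $W(k')[C]$ has trace divisible by $|C|$, so $\Tr_{S/W}(S)\subset|C|W=(q+1)W$.

Theorem~\ref{thm:criterion} now gives a deformation $V$ over $S$, with specializations $\pi_x$, that is universal for the central character $\omega$.

It remains to let the central character and the determinant vary. Let $A$ have finite length. Squaring is bijective on $1+m_A$, so every deformation of $\pi$ to $A$ is uniquely the twist of one with central character $\omega$ by a smooth character $F^\times\to1+m_A$. Likewise, every deformation of $\rho$ is uniquely the twist of one with determinant $\delta$ by such a character. These characters are represented by $W[\mu][[T]]$, where $\mu$ is the $l$-part of $\FF_q^\times$. The universal character $\chi^{\univ}$ sends a fixed uniformizer to $1+T$, and a unit to its image in $\mu$. Hence both
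\[
V\otimes(\chi^{\univ}\circ\det)\qquad\text{and}\qquad\rho_S\otimes\chi^{\univ}
\]
are universal deformations, over the same ring $R=S[\mu][[T]]$. At a $K$-point $(x,\chi)$ of $R$ they specialize to $\pi_x\otimes(\chi\circ\det)$ and $\rho_x\otimes\chi$, which correspond by (L1). This proves existence.

Finally, $S[\mu]$ is reduced and is finite and free over $W$, and a nonzero power series over a finite extension of $W$ in $\OO$ has finitely many zeros in the open unit disc. So an element of $R$ is determined by its values at $K$-points, which proves uniqueness.
\end{proof}

\end{document}
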